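\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{\bf Definition}[section]
\newtheorem{Proposition}{\bf Proposition}[section]
\newtheorem{Theorem}{\bf Theorem}[section]
\newtheorem{Lemma}{\bf Lemma}[section]
\newtheorem{Corollary}{\bf Corollary}[section]
\newcommand{\done}{\hfill$\Box$\par\medskip}
\newcommand{\prf}{\noindent\emph{Proof}. }

\begin{document}

\begin{frontmatter}

\title{A polynomial algorithm for the weighted stable set problem in $S_{1,2,2}$-free graphs and in $S_{1,1,3}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Maximum Weight Stable Set Problem} is conjectured to be polynomial in the graphs excluding any fixed subdivision $S_{i,j,k}$ of the claw as an induced subgraph. So far this was known only for the claw $S_{1,1,1}$ and for the fork $S_{1,1,2}$. We prove it for the two minimal open cases, $S_{1,2,2}$ and $S_{1,1,3}$. Each of the two classes contains all claw-free, all fork-free and all $P_5$-free graphs, and a single algorithm handles both. As a consequence, the complexity of the problem in $H$-free graphs is determined for every graph $H$ with at most six nodes.
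\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent
Given a graph $G(V,E)$ with $n$ nodes and rational node weights $w$, the \emph{Maximum Weight Stable Set Problem (MWSSP)} is to find a set of mutually non-adjacent nodes whose total weight is as large as possible.

\medskip\noindent
For $W\subseteq V$ we write $N(W)$ for the set of nodes outside $W$ with a neighbor in $W$, and $N[W]=N(W)\cup W$. A node is identified with the corresponding singleton. A set of nodes is identified with the subgraph it induces, so we speak of connected sets and of the components of a set. Two sets are \emph{null} to each other if they are disjoint and no edge joins them; otherwise they \emph{touch}. A $P_k$ is an induced path on $k$ nodes, written $(u_1,\dots,u_k)$. The \emph{subdivided claw} $S_{i,j,k}$ is the tree formed by three paths with $i$, $j$ and $k$ edges and one common end. The \emph{claw} is $S_{1,1,1}$ and the \emph{fork} is $S_{1,1,2}$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$.

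\medskip\noindent
In line graphs the MWSSP is the weighted matching problem. Minty \cite{Minty} and Sbihi \cite{Sbihi} extended its polynomial solvability to claw-free graphs (Sbihi for unit weights; see also \cite{NT}). Fast algorithms for that class are due to Faenza, Oriolo and Stauffer \cite{FOS} and to Nobili and Sassano \cite{NS1,NS2}. They cut the graph into strips, solve the strips, and assemble the solutions by matching. It is natural to ask how far beyond the claw this tractability reaches. Alekseev \cite{Al82} proved that the problem is NP-hard in $H$-free graphs unless every component of $H$ is a path or a subdivided claw, and all the remaining cases are conjectured to be polynomial \cite{Lozin,GLMPPR}.

\medskip\noindent
Among connected graphs $H$, the conjecture was confirmed for the fork by Alekseev \cite{Al04} (unit weights) and by Lozin and Milani\v{c} \cite{LM}, for $P_5$ by Lokshtanov, Vatshelle and Villanger \cite{LVV}, and for $P_6$ by Grzesik et al.\ \cite{GKPP}. It has remained open for every subdivided claw larger than the fork \cite{BM,CPPT}, the smallest being $S_{1,2,2}$ and $S_{1,1,3}$. For these the best known bound was the quasi-polynomial one of Gartland et al.\ \cite{GLMPPR}. Polynomial algorithms required a further restriction, such as excluding a second small graph \cite{Karthick,MP}, a biclique as a subgraph \cite{ACDPR} or, very recently, an induced biclique \cite{CR}. Here we settle both cases.

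\begin{Definition}\label{Hook}
A \emph{prong} of a node $c$ is a set $\{d,e,e'\}$, not containing $c$, such that $d$ is its only node adjacent to $c$ and either $(d,e,e')$ or $(e,d,e')$ is a $P_3$. A \emph{hook} $(c: a;\, bb';\, \Pi)$ consists of a node $c$ and three mutually null sets: a neighbor $a$ of $c$, an edge $bb'$ with $b\in N(c)$ and $b'\notin N[c]$, and a prong $\Pi$ of $c$.
\end{Definition}

\noindent
There are two hooks up to isomorphism. Both are trees with seven nodes, and one of them is $S_{1,2,3}$. Each contains both $S_{1,2,2}$ and $S_{1,1,3}$ as induced subgraphs.

\begin{Theorem}\label{Main}
The MWSSP can be solved in polynomial time in hook-free graphs. In particular, it can be solved in polynomial time in $S_{1,2,2}$-free graphs and in $S_{1,1,3}$-free graphs.
\end{Theorem}

\noindent
The claw, the fork and $P_5$ are induced subgraphs of $S_{1,2,2}$ and of $S_{1,1,3}$. Theorem~\ref{Main} therefore contains the polynomiality results for those three graphs, and its proof uses none of them. It also completes the classification for all $H$ with at most six nodes (Corollary~\ref{Six}). We do not settle the conjecture for larger subdivided claws, and the exponent of our algorithm is a very large constant.

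\medskip\noindent
The algorithm is a dynamic program over the components of the graphs $G-N[P]$ with $|P|$ bounded. Inside such a component we call \emph{obstacle} a connected piece which is not covered by any part already solved. Section~\ref{SecDecode} shows that the optimum can be reconstructed when there are few mutually null obstacles. Sections~\ref{SecSep} and~\ref{SecStrip} supply the structure used in Section~\ref{SecAlg} to prove that there are always few. The reconstruction builds on the argument of Farber \cite{Farber} and Alekseev \cite{Al91} for graphs without large induced matchings. The practice of fixing an optimal solution and working with separators which avoid it comes from \cite{LVV}. The use of strip decompositions and matching in graphs without subdivided claws comes from \cite{CPPT,GLMPPR}.

\medskip\noindent
From now on $G$ is hook-free. This hypothesis is mostly used through the following facts.

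\begin{Proposition}\label{Prongs}
Let $F$ be a connected set and $c\notin F$ a node with a neighbor in $F$.
\begin{description}
\item[\emph{(i)}] If $c$ has a non-neighbor in $F$, then $F$ contains an edge with exactly one end adjacent to $c$.
\item[\emph{(ii)}] If $c$ is non-adjacent to both ends of some $P_3$ in $F$, then $F$ contains a prong of $c$.
\end{description}
Moreover, no node has three mutually null prongs.
\end{Proposition}

\prf Statement \emph{(i)} follows from connectivity. For \emph{(ii)} let $(e,d,e')$ be the $P_3$. If $c$ is adjacent to $d$, this $P_3$ is a prong. Otherwise it lies in a component $K$ of $F\setminus N(c)$, and some $d'\in F\cap N(c)$ has a neighbor in $K$. If $d'$ is adjacent to all of $K$, then $\{d',e,e'\}$ is a prong. If not, \emph{(i)} gives an edge of $K$ which forms a prong with $d'$.

Finally, every prong of $c$ contains an edge with exactly one end adjacent to $c$. Hence three mutually null prongs yield a hook.
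\done

\section{Closed sets and obstacles}\label{SecDecode}

\noindent
We delete the nodes of non-positive weight, scale the weights to integers, and replace the weight of the $i$-th node $v$ by $2^n w(v)+2^{i-1}$. Distinct sets now have distinct weights, and the new optimum is also optimal for the original weights. Throughout the paper $I$ denotes the unique heaviest stable set of $G$. It is a maximal stable set. It appears only in the analysis.

\begin{Definition}\label{Closed}
A set $U\subseteq V$ is \emph{closed} if $N(U)\cap I=\emptyset$. The \emph{closure} of a set $B$ is $\widehat B=B\cup(N(B)\cap I)$.
\end{Definition}

\noindent
We use the following immediate facts without reference. Subsets of $I$, supersets of $I$ and closures are closed. So are unions, intersections and components of closed sets. If $U$ and $A$ are closed, then $U\setminus N[A]$ is closed. A closed set contains the closure of each of its subsets, and it meets $I$ unless it is empty. Finally, if $U$ is closed then $I\cap U$ is the heaviest stable subset of $U$, because any stable subset of $U$ can replace it in $I$.

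\begin{Definition}\label{Obstacle}
A \emph{list} ${\cal L}$ is a family of pairs $(R,J)$, where $R\subseteq V$ and $J$ is a stable subset of $R$. The pair is \emph{exact} if $R$ is closed and $J=I\cap R$. A set is \emph{covered} if it is contained in $R$ for some exact pair $(R,J)\in{\cal L}$. An \emph{${\cal L}$-obstacle} is a connected closed set which is neither a clique nor covered.
\end{Definition}

\noindent
The algorithm is not told which pairs are exact. In the rest of this section we fix a list ${\cal L}$ and a constant $r$.

\medskip\noindent
A \emph{fragment} is a connected set $B=A\cup X$ with the following properties: $|X|\le 2$; the set $A$ is connected and closed, and is either a single node or not a clique; and $\widehat B$ is an obstacle. A \emph{guard} $g$ of the fragment consists of
\begin{itemize}
\item the nodes of $X$;
\item for each $d\in X$, two of its neighbors in $I$, or all of them if it has fewer than two;
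\item the set $A$ if it is a single node, and a $P_3$ of $A$ otherwise.
\end{itemize}
Thus $g\subseteq\widehat B$ and $|g|\le 9$. A \emph{chain} is a sequence of fragments $B_j=A_j\cup X_j$ with guards $g_j$ such that the sets $A_j$ are mutually null and $B_k$ is null to $g_j$ whenever $j<k$.

\begin{Lemma}\label{Chain}
If a closed set $U$ does not contain $r$ mutually null obstacles, then every chain in $U$ has fewer than $25r$ fragments.
\end{Lemma}

\prf Suppose that a chain has $25r$ fragments, and let $B_k$ touch $B_j$ with $j<k$. The set $B_k$ is null to $g_j\supseteq X_j$, and $A_k$ is null to $A_j$. Hence some $d\in X_k$ touches $A_j$. Since $d$ is null to $g_j$, the set $A_j$ is not a single node and $d$ is null to a $P_3$ of $A_j$. If $d\in A_j$, then $d$ touches no other set $A_{j'}$. Otherwise $A_j$ contains a prong of $d$. By Proposition~\ref{Prongs}, each $d\in X_k$ therefore accounts for at most two indices $j$.

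It follows that each fragment touches at most four earlier ones. A greedy coloring with five colors gives a subchain of $5r$ mutually null fragments. We consider only this subchain, and say that a node of $I$ \emph{joins} two of its fragments if it has a neighbor in both. Such a node lies in no fragment of the subchain.

\medskip\noindent
\emph{Claim (i). No node $x\in I$ has neighbors in three fragments.}

\smallskip\noindent
\emph{Proof.} Let the fragments be $B_j,B_k,B_l$ with $j<k<l$. Since $A_j$ is closed, $x$ has a neighbor $d\in X_j$. Since $g_j$ is null to $B_k$, we have $x\notin g_j$. Hence $g_j$ contains two other neighbors $e,e'\in I$ of $d$. The set $\{d,e,e'\}\subseteq g_j$ is a prong of $x$ and is null to $B_k\cup B_l$. The fragment $B_k$ contains a node of $I$, which is a non-neighbor of $x$. So it contains an edge $bb'$ with only $b$ adjacent to $x$. With a neighbor $a\in B_l$ of $x$ we obtain the hook $(x: a;\,bb';\,\{d,e,e'\})$.

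\noindent
\emph{End of Claim (i).}

\medskip\noindent
\emph{Claim (ii). Each fragment $B_j$ is joined to at most four others.}

\smallskip\noindent
\emph{Proof.} Otherwise some $d\in X_j$ has neighbors $x_1,x_2,x_3\in I$ which join $B_j$ to three distinct fragments $B^1,B^2,B^3$. By Claim~\emph{(i)} the sets $B^i\cup\{x_i\}$ are mutually null. Let $b$ be a neighbor of $x_2$ in $B^2$, and let $ee'$ be an edge of $B^3$ with only $e$ adjacent to $x_3$. Then $(d: x_1;\,x_2b;\,\{x_3,e,e'\})$ is a hook.

\noindent
\emph{End of Claim (ii).}

\medskip\noindent
A second coloring with five colors gives $r$ fragments no two of which are joined. Their closures are mutually null obstacles in $U$, a contradiction.
\done

\begin{Theorem}\label{Decode}
There is a procedure \emph{Decode}$(U,{\cal L})$ which returns a stable subset of $U$ in time polynomial in $n$ and $|{\cal L}|$. If $U$ is closed and does not contain $r$ mutually null ${\cal L}$-obstacles, it returns $I\cap U$.
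\end{Theorem}

\prf Let $U$ satisfy the hypothesis. We describe an elimination process which produces $I\cap U$, and then show that a bounded number of guesses suffices to simulate it. Let $Z$ be the set of nodes $y\in U\setminus I$ such that $\widehat y$ is an obstacle.

\medskip\noindent
\emph{Claim (i). Every closed set $W\subseteq U$ contains a set $Q_W$ of at most $225r$ nodes with $Z\cap W\subseteq N[Q_W]$.}

\smallskip\noindent
\emph{Proof.} Order $I$ arbitrarily and let $f(y)$ be the first neighbor in $I$ of $y\in Z$. As long as some node of $Z\cap W$ is null to all the guards chosen so far, pick such a node $y_k$ with $f(y_k)$ as late as possible. Form the fragment with $A_k=\{f(y_k)\}$ and $X_k=\{y_k\}$, and choose a guard $g_k$ for it.

Let $j<k$. The node $y_k$ was a candidate when $y_j$ was picked, and it is non-adjacent to $f(y_j)\in g_j$. So $f(y_k)$ strictly precedes $f(y_j)$ and is non-adjacent to $y_j$. Since $g_j$ consists of $y_j$ and of neighbors of $y_j$ in $I$, the node $f(y_k)$ is null to $g_j$. Hence the fragments form a chain. By Lemma~\ref{Chain} the union of their guards is the required set.

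\noindent
\emph{End of Claim (i).}

\medskip\noindent
Put $U_1=U$. Given a non-empty closed set $U_i$, let $v_i$ be the heaviest node of $U_i\setminus Z$; it exists because $U_i$ meets $I$. Call a subset of $U_i$ \emph{admissible} if it contains $v_i$ and is connected, closed, covered and not a clique. If an admissible set exists, step $i$ is \emph{large} and $A_i$ is an inclusionwise maximal admissible set. Otherwise the step is \emph{small} and $A_i=\{v_i\}$. In both cases put $U_{i+1}=U_i\setminus N[A_i]$.

\smallskip\noindent
In a small step $v_i$ belongs to $I$. Indeed, suppose $v_i\notin I$. Its neighbors in $I$ lie in $U_i\setminus Z$, so each of them is lighter than $v_i$. By the optimality of $I$ there are at least two of them, and $\widehat{v_i}$ is not a clique. Since $v_i\notin Z$, the set $\widehat{v_i}$ is covered, and hence admissible.

\smallskip\noindent
Consequently all the sets $A_i$ and $U_i$ are closed, the sets $A_i$ are mutually null, and $I\cap U$ is the union of the sets $I\cap A_i$. In a large step we have $A_i\subseteq R$ for some exact pair $(R,J)$. By maximality, $A_i$ is then the component of $R\cap U_i$ containing $v_i$. Moreover, $I\cap A_i$ is the heaviest of the sets $J'\cap A_i$ with $(R',J')\in{\cal L}$.

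\smallskip\noindent
A set $Q\subseteq U_{i+1}$ is null to $A_i$, so $A_i$ lies in a component $K$ of $U_i\setminus N[Q]$. We say that $Q$ \emph{reveals} step $i$ if $Z\cap U_i\subseteq N[Q]$ and, in addition, $K=A_i$ when the step is large and $K$ is a clique when the step is small.

\medskip\noindent
\emph{Claim (ii). Let $Q\subseteq U_{i+1}$ satisfy $Z\cap U_{i+1}\subseteq N[Q]$. If $Q$ does not reveal step $i$, then $U_i$ contains a fragment $A_i\cup X$ which is null to $Q$.}

\smallskip\noindent
\emph{Proof.} Suppose that some $y\in Z\cap U_i$ is null to $Q$. Then $y\notin U_{i+1}$, so $y\in N[A_i]$. Take $X=\{y\}$. The closure of $A_i\cup X$ contains $\widehat y$ and hence is an obstacle.

If the step is large and $K\ne A_i$, let $X$ consist of one node of $K\cap N(A_i)$. If the step is small and $K$ is not a clique, then $K$ has a $P_3$ containing $v_i$; let $X$ consist of its other two nodes. In both cases the closure of $A_i\cup X$ is a connected closed subset of $U_i$ which contains $v_i$ and is not a clique. By the choice of $A_i$ it is not admissible, so it is an obstacle.

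\noindent
\emph{End of Claim (ii).}

\medskip\noindent
Now scan the steps backwards, starting with $Q=\emptyset$. If the current $Q$ reveals step $i$, leave it unchanged. Otherwise call the step \emph{special}, and add to $Q$ the set $Q_{U_i}$ and a guard of the fragment given by Claim~\emph{(ii)}. Afterwards $Q\subseteq U_i$ and $Z\cap U_i\subseteq N[Q]$, so Claim~\emph{(ii)} applies to step $i-1$. The fragments form a chain in the order in which they are found. By Lemma~\ref{Chain} there are fewer than $25r$ special steps, and each of them adds at most $225r+9$ nodes to $Q$.

\smallskip\noindent
Procedure \emph{Decode} guesses the indices of the special steps. For each of them it also guesses the nodes added to $Q$, the node $v_i$, whether the step is large and, if it is, an exact pair $(R,J)$ with $A_i\subseteq R$. There are polynomially many guesses, and for each one the process is run forwards as follows.

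In a special step the guess determines $A_i$. In any other step let $Q$ consist of the nodes guessed for the later special steps. This set reveals the step, so $v_i$ is the heaviest node of $U_i\setminus N[Q]$. Let $K$ be the component of $U_i\setminus N[Q]$ containing it. Then $A_i=\{v_i\}$ if $K$ is a clique, and $A_i=K$ otherwise. A small step outputs $v_i$, and a large step outputs the heaviest set $J'\cap A_i$ with $(R',J')\in{\cal L}$.

A run which cannot continue is stopped. Every run outputs a union of stable subsets of mutually null subsets of $U$, and the correct guess outputs $I\cap U$. The procedure returns the heaviest output.
\done

\section{Marked families and closed components}\label{SecSep}

\noindent
Deleting a few closed neighborhoods does not in general leave closed components, since the deleted part may contain many nodes of $I$. In this section we show how to repair this with a bounded number of further neighborhoods.

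\medskip\noindent
Let $D$ be a connected closed set which is not a clique. A \emph{mark} of $D$ is a closed set $M\subseteq D$ of at most six nodes which contains both ends of some $P_3$ of $D$. A mark always exists. If some node of $D$ has two neighbors in $I$, these two nodes form a mark. Otherwise the closure of any $P_3$ of $D$ is a mark.

\begin{Definition}\label{Marked}
A \emph{marked family} ${\cal D}$ is a family of mutually null connected closed sets, called \emph{members}, none of which is a clique, with a mark chosen in each. For any family ${\cal M}$ of sets of nodes, $C({\cal M})$ denotes the set of nodes which have neighbors in at most one set of ${\cal M}$.
\end{Definition}

\begin{Proposition}\label{Light}
Let ${\cal M}$ be the family of marks of a marked family ${\cal D}$. Then $C({\cal M})$ contains $I$ and every member. Moreover, for each $c\in C({\cal M})$:
\begin{description}
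\item[\emph{(i)}] $c$ touches at most three members;
\item[\emph{(ii)}] if a connected set $F$ contains two members and $c\in N(F)$, then $F$ contains a prong of $c$.
\end{description}
\end{Proposition}

\prf A node of a member has no neighbor in any other member. A node of $I$ with a neighbor in a member belongs to that member. This proves the first statement.

If $c$ lies in a member, it touches no other one. Otherwise each member touched by $c$ contains a prong of $c$, unless $c$ has a neighbor in its mark. Hence \emph{(i)} follows from Proposition~\ref{Prongs}. For \emph{(ii)}, note that $c$ has no neighbor in the mark of one of the two members.
\done

\noindent
Let $C$ be a set containing all the members. We say that a set $Q$ \emph{separates} some disjoint subfamilies of ${\cal D}$ \emph{in $C$} if no component of $C\setminus N[Q]$ contains members of two different subfamilies.

\begin{Theorem}\label{Separation}
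Let ${\cal D}$ be a marked family with marks ${\cal M}$, and let $C\subseteq C({\cal M})$ contain $I$ and every member. Let $q\ge 0$ be an integer and $s=4q+16$. Suppose that a set $Q\subseteq C$ of at most $q$ nodes separates in $C$ four disjoint subfamilies, each with at least $s^2+3q$ members. Then there is a set $Q'$ of at most $9q+3$ nodes such that $C\setminus N[Q']$ has four closed components, each containing a member.
\end{Theorem}

\prf Call a component \emph{occupied} if it contains a member, and \emph{rich} if it contains at least $s$ members. We use two remarks, valid for any set $Q'$ and any component $K$ of $C\setminus N[Q']$. Since $I\subseteq C$, every node of $I\cap N(K)$ belongs to $N(Q')$. Since members are closed, every node of $I\setminus K$ is null to the members in $K$.

\medskip\noindent
\emph{Case (a). For some $Q'$ with $|Q'|\le q+3$, the set $C\setminus N[Q']$ has at least $s$ occupied components.}

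\smallskip\noindent
If $K$ is occupied and $x\in I\cap N(K)$, then $x$ is null to a member in $K$, so $K$ contains a prong of $x$. Hence each node of $I\cap N(Q')$ has neighbors in at most two occupied components.

Let $p\in Q'$, and suppose that five occupied components have a neighbor in $I\cap N(p)$. A minimal subset of $I\cap N(p)$ with neighbors in all five has at least three nodes $x_1,x_2,x_3$. By minimality there are components $K_1,K_2,K_3$ among the five such that $x_i$ has a neighbor in $K_j$ exactly when $i=j$. The sets $K_i\cup\{x_i\}$ are connected and mutually null. Each contains a neighbor of $p$ and a member null to $p$. Thus $p$ has three mutually null prongs, which is impossible.

It follows that at most $4(q+3)=s-4$ occupied components are not closed, and $Q'$ is the required set.

\noindent
\emph{End of Case (a).}

\medskip\noindent
\emph{Case (b). There is no such set.}

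\smallskip\noindent
By Proposition~\ref{Light}, each of the four subfamilies has $s^2$ members null to $Q$. They lie in fewer than $s$ components of $C\setminus N[Q]$. Hence $C\setminus N[Q]$ has at least four rich components. Replace $Q$ by a minimal subset with this property, and fix four rich components $K_1,\dots,K_4$ of $C\setminus N[Q]$.

Let $p\in Q$. By minimality, two of the sets $K_i$ lie in the same component of $C\setminus N[Q\setminus\{p\}]$. So at least two of the sets $K_i$ have a neighbor in $C\cap N(p)$.

\medskip\noindent
\emph{Claim (b1). For each $p\in Q$ and each $K\in\{K_1,\dots,K_4\}$ there is a set $X\subseteq I\cap N(p)$ with $|X|\le 2$ and $N(X)\cap K=N(I\cap N(p))\cap K$.}

\smallskip\noindent
\emph{Proof.} Take a minimal $X$ satisfying the equality, and suppose that it has three nodes $x_1,x_2,x_3$. By minimality there are $a_1,a_2,a_3\in K$ such that $x_i$ is adjacent to $a_j$ exactly when $i=j$. Let $K'\ne K$ be one of the four components with a neighbor $u\in C\cap N(p)$.

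The members in $K'$ are null to $x_1,x_2,x_3$. There are at least $s$ of them, while $C\setminus N[Q\cup\{x_1,x_2,x_3\}]$ has fewer than $s$ occupied components. So one of these components, say $F\subseteq K'$, contains two members.

We choose a node $t\in C\cap N(F)$ as follows. If $F=K'$, let $t=u$, which is adjacent to $p$. Otherwise let $t$ be any node of $K'\cap N(F)$; it is adjacent to some $x_i$. In both cases $t\notin\{p,x_1,x_2,x_3\}$, and by Proposition~\ref{Light} the set $F$ contains a prong $\Pi$ of $t$.

The node $t$ is null to $K$. This is clear if $t\in K'$. If $t=u$ had a neighbor in $K$, then $K$ would contain a prong of $t$, and hence an edge $bb'$ with only $b$ adjacent to $t$. Then $(t: p;\,bb';\,\Pi)$ would be a hook.

The node $t$ is adjacent to at most one $x_i$. Indeed, if it were adjacent to $x_1$ and $x_2$, say, then $(t: x_2;\,x_1a_1;\,\Pi)$ would be a hook. So we may assume that $t$ is null to $\{x_2,x_3\}$. Let $F'=F\cup\{t\}$ if $t$ is adjacent to $p$, and $F'=F\cup\{t,x_1\}$ otherwise. The set $F'$ is connected, and it contains a neighbor of $p$ and a member null to $p$. Hence it contains a prong $\Pi'$ of $p$. Since $F'$ is null to $\{x_2,x_3,a_3\}$, we obtain the hook $(p: x_2;\,x_3a_3;\,\Pi')$, a contradiction.

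\noindent
\emph{End of Claim (b1).}

\medskip\noindent
Let $X_0\subseteq I\cap N(Q)$ be the union of the sets given by Claim~\emph{(b1)}, each chosen minimal, and let $Q'=Q\cup X_0$. Then $|Q'|\le 9q$. A member in $K_i$ is null to $Q'$, so it lies in a component $W_i\subseteq K_i$ of $C\setminus N[Q']$. Suppose that $x\in I\cap N(W_i)$. Then $x$ has a neighbor in $Q'$, and this neighbor is in $Q$ because $I$ is stable. By the choice of $X_0$, all the neighbors of $x$ in $K_i$ belong to $N(X_0)$, so none of them is in $W_i$. This contradiction shows that $W_1,\dots,W_4$ are closed.
\done

\section{Strip decompositions of hook-free graphs}\label{SecStrip}

\noindent
The following notion originates in the work of Chudnovsky and Seymour \cite{CS}. We use it in the form given in \cite{CPPT,GLMPPR}.

\begin{Definition}\label{ESD}
An \emph{extended strip decomposition} of a set $C\subseteq V$ consists of a simple graph $\Gamma$ and a partition of $C$ into possibly empty sets $\eta(u)$, $\eta(e)$ and $\eta(\tau)$, indexed by the vertices $u$, the edges $e$ and the triangles $\tau$ of $\Gamma$. For each edge $e=uv$, two \emph{interfaces} $\eta(e,u),\eta(e,v)\subseteq\eta(e)$ are also given. If $e\ne f$ are edges at $u$, every node of $\eta(e,u)$ is adjacent to every node of $\eta(f,u)$. Every other edge of $G$ between different sets of the partition joins either
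\begin{itemize}
\item $\eta(u)$ to $\eta(e,u)$, for an edge $e$ at $u$; or
\item $\eta(\tau)$ to $\eta(e,u)\cap\eta(e,v)$, for an edge $e=uv$ of $\tau$.
\end{itemize}
The decomposition is \emph{rigid} if all interfaces are non-empty and $\eta(u)\ne\emptyset$ for each isolated vertex $u$. Its \emph{particles} are the sets $A_u=\eta(u)$, the sets $A_\tau=\eta(\tau)$ and, for each edge $e=uv$, the sets
\begin{align*}
A_e^{\perp}&=\eta(e)\setminus(\eta(e,u)\cup\eta(e,v)), &
A_e^{u}&=(\eta(u)\cup\eta(e))\setminus\eta(e,v),\\
A_e^{uv}&=\eta(u)\cup\eta(v)\cup\eta(e)\cup\textstyle\bigcup_{\tau\ni e}\eta(\tau), &
A_e^{v}&=(\eta(v)\cup\eta(e))\setminus\eta(e,u).
\end{align*}
\end{Definition}

\noindent
In a rigid decomposition $\Gamma$ has ${\cal O}(n)$ vertices and edges, so there are polynomially many particles. The next statement combines two published results.

\begin{Theorem}\label{Dichotomy}\cite{BMNP,GLMPPR}
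There are an integer $c_0\ge 2$ and a polynomial algorithm which, given $T\subseteq C\subseteq V$, returns either
\begin{description}
\item[\emph{(a)}] a set $Q\subseteq C$ with $|Q|\le c_0$ such that each component of $C\setminus N[Q]$ contains at most $0.99|T|$ nodes of $T$; or
\item[\emph{(b)}] a rigid extended strip decomposition of $C$ in which each particle contains at most $|T|/2$ nodes of $T$.
\end{description}
\end{Theorem}

\prf A hook-free graph is $S_{3,3,3}$-free. For such graphs, Bourneuf et al.\ \cite[Theorem~3]{BMNP} find in polynomial time a set $Q_1\subseteq C$ of at most $20$ nodes and a decomposition as in \emph{(b)} of $C\setminus N[Q_1]$. The insertion lemma of Gartland et al.\ (stated in \cite[Section~1.1]{GLMPPR}) takes a set $C'$, a node $v\in C'$ and a decomposition as in \emph{(b)} of $C'\setminus\{v\}$. In polynomial time it returns either such a decomposition of $C'$, or a set $Q_2\subseteq C'$ of constant size such that each component of $C'\setminus N[Q_2]$ contains at most $0.99|T|$ nodes of $T$.

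As in \cite{GLMPPR}, insert the nodes of $C\cap N[Q_1]$ one at a time. If a set $Q_2$ is ever returned, $Q_1\cup Q_2$ satisfies \emph{(a)}. Otherwise we end with \emph{(b)}.
\done

\noindent
Fix a rigid decomposition of a set $C\supseteq I$. Following \cite{CPPT}, the following particles are said to be \emph{selected}:
\begin{itemize}
\item for each edge $e=uv$, the particle $A_e^{uv}$, $A_e^u$, $A_e^v$ or $A_e^\perp$, according to whether $I$ meets both interfaces of $e$, only $\eta(e,u)$, only $\eta(e,v)$, or neither;
\item each $A_u$ such that $I$ meets no interface at $u$;
\item each $A_\tau$ such that $A_e^{uv}$ is selected for no edge $e=uv$ of $\tau$.
\end{itemize}

\begin{Theorem}\label{Matching}\cite[Sections~3.1 and~3.3]{CPPT}
The selected particles are mutually null and their union contains $I$. Given a stable set $J_A\subseteq A$ for every particle $A$, one maximum weight matching computation finds a stable subset of $\bigcup_A J_A$ whose weight is at least the sum of $w(J_A)$ over the selected particles $A$.
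\end{Theorem}

\noindent
In particular, the selected particles are closed.

\medskip\noindent
To each particle $A$ we assign a \emph{hull}, which is a particle containing $A$. If $A=A_u$ with $u$ isolated, the hull is $A$ itself. Otherwise it is $A_e^{uv}$, where $e=uv$ is the edge defining $A$, or any edge at the vertex defining $A$, or any edge of the triangle defining $A$. In the hull $A_e^{uv}$ we fix one node of $\eta(e,u)$ and one node of $\eta(e,v)$, and call them its \emph{poles}. The hull of an isolated vertex has no poles and no neighbors in $C$. By Definition~\ref{ESD}, a node of $C\cap N(A_e^{uv})$ lies in an interface at $u$ or at $v$ of an edge other than $e$. Therefore
\begin{equation}\label{Poles}
\text{for each hull $A^*$, every node of $C\cap N(A^*)$ is adjacent to a pole of $A^*$.}
\end{equation}

\begin{Lemma}\label{FourParticles}
Among any $28$ selected particles there are four whose hulls can be chosen so that each of the four particles is null to the hulls of the other three.
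\end{Lemma}

\prf Either $13$ of the particles are defined by triangles, or $16$ of them are not.

In the first case take a minimal subfamily of the $13$ triangles which covers all their edges. Nine edges span at most $\binom{9}{2}/3=12$ triangles, so the subfamily has at least four triangles. Each of them has an edge lying in none of the others, and we use this edge for its hull. A particle $A_\tau$ meets no interface, so it touches $A_e^{uv}$ only if $e$ is an edge of $\tau$. The lemma follows in this case.

In the second case choose the hulls arbitrarily. Say that $A_u$, and the particles $A_f^u$ and $A_f^{uu'}$ of the edges $f=uu'$, \emph{own} the vertex $u$. Since $I$ meets at most one interface at $u$, exactly one selected particle owns $u$. Consider a selected particle, not defined by a triangle, which touches $A_e^{uv}$. If it meets $\eta(e)$, it is the selected particle of $e$. Otherwise it meets $\eta(u)$, $\eta(v)$, an interface at $u$ or $v$, or a set $\eta(\tau)$ with $e\in\tau$. In each of these cases it owns $u$ or $v$.

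So there are at most three candidates, and a selected particle with hull $A_e^{uv}$ is one of them. Hence the hull of each of the $16$ particles touches at most two of the others. Join two particles if one touches the hull of the other. Every subgraph of the resulting graph has average degree at most four. The graph is therefore $5$-colorable, and some color class has four particles.
\done

\section{The Maximum Weight Stable Set Problem on hook-free graphs}\label{SecAlg}

\noindent
We fix the constants
\[
q=\max\{48,3c_0\},\quad m=(4q+16)^2+3q,\quad r=400^2m,\quad k=2(12r+9q+3).
\]
A \emph{region} is a component of $V\setminus N[P]$ for some set $P$ with $|P|\le k$. A \emph{screen} is a family of at most $r$ sets, each of at most six nodes. There are polynomially many regions and screens. The algorithm treats the regions in order of non-decreasing size. For each region $U$ it computes a stable set $\sigma(U)\subseteq U$ as follows.

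\bigskip\noindent
\textbf{Procedure} \emph{Solve}$(U)$.
\begin{description}
\item[\emph{Step 1.}] For each set $P^*$ of at most $k$ nodes and each stable set $P'\subseteq P^*$, let $J(P^*,P')$ be the union of $P'$ and of the sets $\sigma(U')$, taken over the components $U'$ of $V\setminus N[P^*]$ with $|U'|<|U|$. This set is stable.

\item[\emph{Step 2.}] Build a list ${\cal L}_0$. Consider all screens ${\cal M},{\cal M}'$, all sets $Q'$ of at most $9q+3$ nodes, and all components $W$ of $(C({\cal M})\cap C({\cal M}'))\setminus N[Q']$. For each $W$ insert the pair $(W\cap U,J)$, where $J$ is the heaviest of the sets $J(P^*,P')\cap W\cap U$.

\item[\emph{Step 3.}] Build a list ${\cal L}_1\supseteq{\cal L}_0$. For each screen ${\cal M}$ and each $T\subseteq C({\cal M})$ with $|T|\le r$, apply Theorem~\ref{Dichotomy} to $T$ and $C({\cal M})$. If a decomposition is returned, compute $J_A=\emph{Decode}(A\cap U,{\cal L}_0)$ for each particle $A$. Then, for each family ${\cal E}$ of at most $27$ particles, put
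\[
R=(U\cap C({\cal M}))\setminus N\bigl[\textstyle\bigcup{\cal E}\bigr],
\]
apply Theorem~\ref{Matching} to the sets $J_A\cap R$, and insert $R$ together with the resulting stable set.

\item[\emph{Step 4.}] Return $\sigma(U)=\emph{Decode}(U,{\cal L}_1)$.
\end{description}

\noindent
The sizes of both lists are bounded by a fixed polynomial in $n$, so the procedure runs in polynomial time. We prove by induction on $|U|$ that
\begin{equation}\label{Invariant}
\sigma(U)=I\cap U\quad\text{for every closed region $U$.}
\end{equation}
In the next three lemmas $U$ is a closed region, and (\ref{Invariant}) is assumed for all smaller closed regions.

\begin{Lemma}\label{NoFour}
Let ${\cal M}$ and ${\cal M}'$ be the marks of two marked families ${\cal D}$ and ${\cal D}'$, possibly equal, with at most $r$ members each. Let $C=C({\cal M})\cap C({\cal M}')$. Suppose that the members of ${\cal D}'$ are ${\cal L}_0$-obstacles contained in $U\cap C$. Then no set $Q\subseteq C$ of at most $q$ nodes separates in $C$ four disjoint subfamilies of ${\cal D}'$ with at least $m$ members each.
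\end{Lemma}

\prf Suppose otherwise. By Proposition~\ref{Light} we have $I\subseteq C$. Theorem~\ref{Separation} gives a set $Q'$ of at most $9q+3$ nodes and four closed components of $C\setminus N[Q']$, each containing a member of ${\cal D}'$.

Let $U$ be a component of $V\setminus N[P]$ with $|P|\le k$. A node $p\in P$ is null to every member of ${\cal D}'$. If $p$ lies in one of the four components, it touches no other one. Otherwise each of the four components touched by $p$ contains a prong of $p$. So $p$ touches at most two of them. It follows that one of the four, say $W$, touches at most $k/2$ nodes of $P$. Let $P_W$ be the set of these nodes.

Let $M$ be the union of all the marks in ${\cal M}$ and ${\cal M}'$; it is closed. Put $P^*=P_W\cup Q'\cup M$. Then $|P^*|\le k/2+(9q+3)+12r=k$.

\medskip\noindent
\emph{Claim (i). The set $J(P^*,I\cap M)$ contains $I\cap W\cap U$.}

\smallskip\noindent
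\emph{Proof.} Let $x\in I\cap W\cap U$; we may assume $x\notin M$. Then $x$ belongs to the closed set $W'=(W\cap U)\setminus N[M]$, which is contained in $V\setminus N[P^*]$. Let $U'$ be the component of $V\setminus N[P^*]$ containing $x$.

Every node outside $C$ has a neighbor in $M$. Hence $U'\subseteq C\setminus N[Q']$, and so $U'\subseteq W$. Since $W$ is null to $P\setminus P_W$, the set $U'$ is null to all of $P$, and so $U'\subseteq U$. Thus $U'$ is a component of $W'$, and is a closed region. It is smaller than $U$, because $U$ also meets the other three components. By induction, $x\in I\cap U'=\sigma(U')$.

\noindent
\emph{End of Claim (i).}

\medskip\noindent
The set $W\cap U$ is closed. By Claim~\emph{(i)}, the pair inserted for $W$ in Step~2 is exact. But $W\cap U$ contains an ${\cal L}_0$-obstacle, a contradiction.
\done

\begin{Lemma}\label{FewFail}
Let ${\cal M}$ be the marks of a marked family with at most $r$ members. In any rigid extended strip decomposition of $C({\cal M})$, at most $27$ selected particles $A$ satisfy $\mbox{Decode}(A\cap U,{\cal L}_0)\ne I\cap A\cap U$.
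\end{Lemma}

\prf Otherwise choose four such particles $A_1,\dots,A_4$ with hulls $A_1^*,\dots,A_4^*$ as in Lemma~\ref{FourParticles}. The sets $A_i\cap U$ are closed. By Theorem~\ref{Decode}, each of them contains $r$ mutually null ${\cal L}_0$-obstacles. Keep $m$ obstacles from each. With marks ${\cal M}'$ they form a marked family ${\cal D}'$ of $4m\le r$ members, divided into four subfamilies. All these members lie in $C=C({\cal M})\cap C({\cal M}')$.

For each of the at most eight poles $b$ of the four hulls, choose a maximal family of mutually null prongs of $b$ contained in $C$. It has at most two prongs. Let $Q\subseteq C$ be the union of all the chosen prongs. Then $|Q|\le 48\le q$, and by maximality $C\setminus N[Q]$ contains no prong of any pole.

Suppose that a component of $C\setminus N[Q]$ contains a member $D\subseteq A_j$ and a member in $A_i$, with $i\ne j$. Follow a path in this component from $D$ to $A_i$, and stop at the first node $t$ which touches $A_i^*$. Since $D$ is null to $A_i^*$, we have $t\in N(A_i^*)$. By (\ref{Poles}), $t$ is adjacent to a pole $b\in A_i^*$. The union of $D$ and of the path up to $t$ is connected and does not contain $b$, and $b$ is null to $D$. So this union contains a prong of $b$, which is impossible.

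Hence $Q$ separates the four subfamilies in $C$, contradicting Lemma~\ref{NoFour}.
\done

\begin{Lemma}\label{FewObstacles}
The region $U$ does not contain $r$ mutually null ${\cal L}_1$-obstacles.
\end{Lemma}

\prf Suppose that it does. With marks ${\cal M}$, the obstacles form a marked family ${\cal D}$ with $r$ members. Let $C=C({\cal M})$.

\medskip\noindent
\emph{Claim (i). Every subfamily ${\cal G}\subseteq{\cal D}$ with $g\ge 400m$ members contains two disjoint subfamilies, each with at least $g/400$ members, which are separated in $C$ by a set $Q\subseteq C$ with $|Q|\le c_0$.}

\smallskip\noindent
\emph{Proof.} Let $T$ contain one node from each member of ${\cal G}$. Consider the outcome of Theorem~\ref{Dichotomy} for ${\cal M}$ and $T$ in Step~3.

Suppose first that it is a set $Q$ as in \emph{(a)}. By Proposition~\ref{Light}, at least $g-3c_0\ge 0.995g$ members of ${\cal G}$ are null to $Q$. Each lies in a component of $C\setminus N[Q]$, and no component contains more than $0.99g$ of them. If some component contains at least $g/400$ of them, these form the first subfamily. Otherwise we collect whole components until they contain between $g/400$ and $g/200$ of them. In both cases at least $g/200$ members lie in the remaining components, and these form the second subfamily.

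Suppose now that the outcome is a decomposition. Let ${\cal E}$ be the family of selected particles $A$ with $J_A\ne I\cap A\cap U$. By Lemma~\ref{FewFail} it has at most $27$ particles, so Step~3 inserts a pair $(R,J)$ with $R=(U\cap C)\setminus N[\bigcup{\cal E}]$. The set $R$ is closed. Every selected particle $A$ satisfies $J_A\cap R=I\cap A\cap R$, both sides being empty if $A\in{\cal E}$. By Theorem~\ref{Matching} we have $w(J)\ge w(I\cap R)$, so the pair is exact.

The members of ${\cal G}$ lie in $U\cap C$ and, being ${\cal L}_1$-obstacles, are not contained in $R$. So each of them touches a particle of ${\cal E}$. Hence the hull $A^*$ of some particle of ${\cal E}$ touches at least $g/27$ members of ${\cal G}$. Let $Q$ be the set of poles of $A^*$; it touches at most six members. By (\ref{Poles}), each component of $C\setminus N[Q]$ is either contained in $A^*$ or null to $A^*$. Components of the first kind contain at least $g/27-6$ members of ${\cal G}$. Since $A^*$ contains at most $g/2$ nodes of $T$, components of the second kind contain at least $g/2-6$ members of ${\cal G}$. Both numbers are at least $g/400$.

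\noindent
\emph{End of Claim (i).}

\medskip\noindent
Apply Claim~\emph{(i)} to ${\cal D}$, and then to each of the two resulting subfamilies. We obtain four disjoint subfamilies with at least $r/400^2=m$ members each. They are separated in $C$ by the union of the three sets $Q$, which has at most $3c_0\le q$ nodes. Every ${\cal L}_1$-obstacle is an ${\cal L}_0$-obstacle, so this contradicts Lemma~\ref{NoFour} with ${\cal D}'={\cal D}$.
\done

\noindent
\emph{Proof of Theorem~\ref{Main}}. By Lemma~\ref{FewObstacles} and Theorem~\ref{Decode}, Step~4 returns $I\cap U$. This completes the induction and proves (\ref{Invariant}). The components of $G$ are closed regions, so $I$ is the union of the sets $\sigma(U)$ over these components. The algorithm calls the polynomial procedure \emph{Solve} once for each of the polynomially many regions.
\done

\noindent
Together with earlier work, the theorem gives the classification announced in the Introduction.

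\begin{Corollary}\label{Six}
Let $H$ be a graph with at most six nodes. The MWSSP in $H$-free graphs is solvable in polynomial time if every component of $H$ is a path or a subdivided claw, and is NP-hard otherwise.
\end{Corollary}

\prf The hardness is proved in \cite{Al82}. Suppose that every component of $H$ is a path or a subdivided claw. If $H$ has an isolated node $h$ and a graph $G'$ is $H$-free, then $G'-N[v]$ is $(H-h)$-free for each node $v$. By trying each $v$ as a node of the solution, we may thus assume that $H$ has no isolated node.

If $H$ is connected, then either $H=P_6$, which is solved in \cite{GKPP}, or $H$ is an induced subgraph of $S_{1,2,2}$ or of $S_{1,1,3}$, and Theorem~\ref{Main} applies. If $H$ is disconnected, it is one of $2P_2$, $3P_2$, $P_2+P_3$, $2P_3$, $P_2+S_{1,1,1}$ and $P_2+P_4$, where sums and multiples denote disjoint unions. The first five are induced subgraphs of $3S_{1,1,1}$, which is solved in \cite{BM}. The last is an induced subgraph of $P_5+S_{1,1,1}$, which is solved in \cite{BLM}.
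\done

\end{document}
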